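\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}{Construction}

\title{A short proof of the positive co-degree threshold\\ for loose Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textit{minimum positive co-degree} $\delta_2^+(H)$ of a $3$-graph $H$ is the least number of edges through a pair of vertices that lies in some edge. Halfpap and Magnan proved that a $3$-graph of large even order $n$ with no isolated vertices and $\delta_2^+(H)\geq(\frac12+\varepsilon)n$ contains a loose Hamiltonian cycle. We give a short proof of their theorem. After one random partition of the vertex set, the cycle is built greedily, and the only result we quote is Chernoff's inequality. The proof allows $\varepsilon n$ to be replaced by $n^{9/10}$.
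\end{abstract}

\section{Introduction}

A \textit{$3$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $3$-element subsets of $V(H)$, called \textit{edges}. We write $xyz$ for the edge $\{x,y,z\}$. The \textit{co-degree} of two distinct vertices is the number of edges containing both, and a vertex is \textit{isolated} if it lies in no edge. We work with the following degree parameter, introduced by Balogh, Lemons, and Palmer~\cite{BLP}.

\begin{defn}
The \textit{minimum positive co-degree} $\delta_2^+(H)$ of a $3$-graph $H$ with at least one edge is the smallest nonzero co-degree of a pair of its vertices.
\end{defn}

By Dirac's theorem~\cite{Dirac}, a graph on $n\geq3$ vertices with minimum degree at least $\frac n2$ is Hamiltonian. Its analogs for $3$-graphs depend on the kind of cycle that is sought.

\begin{defn}
A \textit{loose cycle} in $H$ is a cyclic sequence $v_0v_1\dots v_{2k-1}$ of distinct vertices, with $k\geq2$, such that $v_{2j}v_{2j+1}v_{2j+2}\in E(H)$ for $0\leq j<k$, where $v_{2k}=v_0$. It is \textit{Hamiltonian} if it contains every vertex of $H$.
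\end{defn}

When \textit{every} pair is required to have large co-degree, the threshold for a loose Hamiltonian cycle is about $\frac n4$. This was shown by K\"uhn and Osthus~\cite{KO} and made exact by Czygrinow and Molla~\cite{CM}. Allowing pairs of co-degree zero raises the threshold, as an example of Halfpap and Magnan~\cite{HM} shows.

\begin{const}\label{const}
For even $n\geq6$, fix a set $A$ of $\frac n2+1$ out of $n$ vertices, and take as edges all triples with at most one vertex in $A$. The minimum positive co-degree is $\frac n2-2$. There is no loose Hamiltonian cycle, since two vertices of $A$ would be consecutive on it.
\end{const}

The central theorem of~\cite{HM} states that this example is asymptotically extremal.

\begin{thm}[Halfpap--Magnan~\cite{HM}]\label{HMthm}
For every $0<\varepsilon<\frac12$ and all sufficiently large even $n$, every $n$-vertex $3$-graph $H$ with no isolated vertices and $\delta_2^+(H)\geq(\frac12+\varepsilon)n$ contains a loose Hamiltonian cycle.
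\end{thm}

In the arXiv version of~\cite{HM}, the absence of isolated vertices is assumed in the proof rather than in the statement. It is necessary, as one sees by adding an isolated vertex to a complete $3$-graph.

The original proof combines a randomly selected absorbing path, a reservoir, weak hypergraph regularity, a clean-up lemma which transfers the degree condition to the cluster hypergraph, and a tiling lemma proved by case analysis. Mycroft and Z\'arate-Guer\'en~\cite{MZ} extended the theorem to $\ell$-cycles in $k$-graphs, using absorption, weak regularity, and weighted fractional matchings. Letzter and Ranganathan~\cite{LR} obtained essentially exact bounds for all $(k,\ell)\neq(3,1)$ by means of blow-up tilings and Farkas' lemma. They note that their methods also recover Theorem~\ref{HMthm}, and report that Mycroft and Z\'arate-Guer\'en have announced the exact bound $\frac n2$ for large $n$. Blow-ups and fractional tilings also underlie the general framework of Lang and Sanhueza-Matamala~\cite{LS} for loose Hamiltonicity.

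Our proof needs no regularity lemma, blow-ups, or tiling theorem, fractional or otherwise. It gives the following slightly stronger statement.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that, for every even $n\geq n_0$, every $n$-vertex $3$-graph $H$ with no isolated vertices and $\delta_2^+(H)\geq\frac n2+n^{9/10}$ contains a loose Hamiltonian cycle.
\end{thm}

In particular, Theorem~\ref{HMthm} holds for all even $n\geq\max\{n_0,\varepsilon^{-10}\}$.

Several ingredients come from earlier work. The absorbing method is due to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Our two-edge connections are those of Bu\ss, H\`an, and Schacht~\cite{BHS}, and our one-edge absorber is a shortened form of the three-edge absorber in~\cite{BHS,HM}. Choosing vertices one at a time from the intersection of two neighborhoods is also a feature of~\cite{HM,MZ}. Pushing the uncovered vertices into a small prescribed set, with a private absorber for each possible leftover, is the strategy of iterative absorption; see~\cite{BGKLMO}. Random partitions into small parts that inherit a degree condition appear, for example, in~\cite{FK,KMP,MP}. What appears to be new is the greedy covering argument of Lemma~\ref{covering}, which replaces all of the regularity and tiling arguments.

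Subsection~\ref{defs} fixes notation, Section~\ref{loose} contains the proof of Theorem~\ref{main}, and Section~\ref{conclusion} gives some closing remarks.

\subsection{Definitions and Notation}\label{defs}

For a vertex $x$, let $N(x)$ be the set of vertices $y\neq x$ that lie in an edge with $x$; these are the \textit{neighbors} of $x$. For $y\in N(x)$, let $N(x,y)=\{z:xyz\in E(H)\}$. By a \textit{neighborhood} we mean a set of either form: $N(x)$, or $N(x,y)$ with $y\in N(x)$. Note that
\[N(x,y)\subseteq N(x)\cap N(y).\]
Hence, if $H$ has no isolated vertices, every neighborhood has at least $\delta_2^+(H)$ elements.

A \textit{path} is a sequence $v_0v_1\dots v_{2k}$ of distinct vertices, with $k\geq0$, such that $v_{2j}v_{2j+1}v_{2j+2}\in E(H)$ for $0\leq j<k$. These $k$ triples are its \textit{edges}, $v_0$ is its \textit{start}, and $v_{2k}$ is its \textit{end}. We shall grow a single path, and call a vertex \textit{used} if it is on the current path and \textit{free} otherwise. If the end is $v$ and $vxy$ is an edge with $x,y$ free, then to \textit{append} $vxy$ is to continue the sequence with $x$ and then $y$. To \textit{extend} a path is to append zero or more edges.

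We use Chernoff's inequality in the following form~\cite[Theorem~2.1]{JLR}: if $Z$ is a binomial random variable and $s>0$, then
\begin{equation}\label{chernoff}
\mathbb P\bigl(|Z-\mathbb EZ|\geq s\bigr)\leq2\exp\left(-\frac{s^2}{2\,\mathbb EZ+2s/3}\right).
\end{equation}

\section{Loose Hamiltonian cycles}\label{loose}

Throughout this section, $H$ satisfies the hypotheses of Theorem~\ref{main} and $n$ is sufficiently large.

We split $V(H)$ into many small blocks, so that every neighborhood contains more than half of every block. Our path then covers the blocks in order. It first runs inside a block until it gets stuck, at which point less than half of the block is free. It collects these remaining vertices by alternating between them and the next block, with a few detours through the block after that. In the end, only vertices of the last two blocks are free. These two blocks are so small that we can afford to place a separate absorbing edge for each pair of their vertices at the beginning of the path.

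\subsection{Partition lemma}

\begin{lemma}\label{partition}
There are real numbers $m>0$ and $s\geq14$ and a partition of $V(H)$ into blocks $V_1,\dots,V_t$, with $t\geq s^4$, such that for every $i$:
\begin{enumerate}[\upshape(a)]
\item $2m+2s\leq|V_i|\leq s^2/4$;
\item $|V_i\setminus N|\leq m$ for every neighborhood $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[t=\lceil n^{7/10}\rceil,\qquad \mu=n/t,\qquad s=n^{1/6},\qquad m=\mu/2-2s.\]
Since $\mu\sim n^{3/10}$, we have $m>0$, $s\geq14$, and $t\geq s^4$ for large $n$. Place each vertex in one of $t$ blocks, uniformly and independently. For $X\subseteq V(H)$, the variable $|X\cap V_i|$ is binomial with mean $|X|/t\leq\mu$. By~\eqref{chernoff}, it differs from its mean by $s$ or more with probability at most
\[2\exp\bigl(-s^2/(3\mu)\bigr)\leq2\exp\bigl(-n^{1/30}/3\bigr).\]
Let $X$ range over $V(H)$ and the complements of all neighborhoods. There are at most $n^3$ pairs $(X,i)$, so for some partition all these deviations are smaller than $s$. For this partition,
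\[2m+2s\leq\mu-s\leq|V_i|\leq\mu+s\leq s^2/4.\]
Also, since $n^{9/10}/t\sim n^{1/5}$ exceeds $3s$, every neighborhood $N$ satisfies
\[|V_i\setminus N|\leq\frac{n/2-n^{9/10}}{t}+s\leq\frac\mu2-2s=m.\qedhere\]
\end{proof}

Fix such a partition. The rest of the proof is deterministic. The following is immediate from (a) and (b).

\begin{obs}\label{common}
If at most $s$ vertices of $V_i$ are used, then any two neighborhoods, possibly equal, have at least $|V_i|-2m-s\geq s$ free vertices of $V_i$ in common.
\end{obs}

\subsection{Absorbing lemma}

Let $R=V_{t-1}\cup V_t$. We say that an edge $upw$ of a path, with its vertices in this order, \textit{absorbs} the pair $\{x,y\}$ if $uxp$ and $pyw$ are edges of $H$, for some ordering $x,y$ of the pair. If $x$ and $y$ are not on the path, then replacing the segment $u\,p\,w$ by $u\,x\,p\,y\,w$ inserts them. The same replacement works in a loose cycle.

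\begin{lemma}\label{absorbing}
There is a path $P_0$, disjoint from $R$ and with at most five vertices in each block, such that every pair of vertices of $R$ is absorbed by its own edge of $P_0$.
\end{lemma}

\begin{proof}
By (a), $R$ contains at most $s^4/8\leq t-2$ pairs. List them, and start the path at any vertex of $V_1$. To handle the $j$th pair $\{x,y\}$, let $v$ be the current end, and choose in turn four distinct free vertices of $V_j$ with
\[p\in N(x)\cap N(y),\qquad u\in N(x,p)\cap N(v),\qquad q\in N(v,u),\qquad w\in N(u,p)\cap N(y,p).\]
Each set named here is a neighborhood because of the earlier choices, and at most one vertex of $V_j$ is used, so Observation~\ref{common} provides these vertices. Append $vqu$ and then $upw$. The edge $upw$ absorbs $\{x,y\}$.
\end{proof}

\subsection{Covering lemma}

\begin{lemma}\label{covering}
Let $1\leq i\leq t-2$, and let $P$ be a path with at most $s$ vertices in $V_{i+1}$ and at most five in $V_{i+2}$. Then $P$ can be extended, by vertices of $V_i\cup V_{i+1}\cup V_{i+2}$ only, to a path that contains all of $V_i$ and has at most $s$ vertices in $V_{i+2}$.
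\end{lemma}

\begin{proof}
First append edges whose two new vertices lie in $V_i$ for as long as possible, and let $v$ be the resulting end. Either $N(v)$ contains no free vertex of $V_i$, or it contains such a vertex $x$ and then $N(v,x)$ contains none. In both cases, (b) shows that at most $m$ vertices of $V_i$ are free.

Now, as long as the current set $C$ of free vertices of $V_i$ is nonempty, perform the following \textit{step}.
\begin{enumerate}
\item If the current end $z$ has no neighbor in $C$, make a \textit{detour}: take any $x\in C$, choose free vertices $v\in N(z)\cap N(x)$ and then $q\in N(z,v)$, both in $V_{i+2}$, and append $zqv$.

\item The current end $v$ now has a neighbor $x\in C$. Let $W$ be the set of free vertices in $N(v,x)\cap V_{i+1}$. Append $vxw$ with $w\in W$, choosing $w$ to have a neighbor in $C\setminus\{x\}$ if possible. If this is not possible, call the step \textit{bad}.
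\end{enumerate}
We check that the required vertices always exist. Each step uses one vertex of $C$ and one of $V_{i+1}$. So there are at most $m$ steps, and at most $s+m$ vertices of $V_{i+1}$ are ever used. By (a) and (b), at every step
\[|W|\geq|V_{i+1}|-m-(s+m)\geq s.\]

The key point is that \textit{the sets $W$ of distinct bad steps are disjoint}. Indeed, at a bad step no vertex of $W$ has a neighbor in $C\setminus\{x\}$. The set $W'$ of any later step lies in $N(x')$ for some $x'\in C\setminus\{x\}$, and so $W\cap W'=\emptyset$. Hence at most $|V_{i+1}|/s\leq s/4$ bad steps can occur.

A detour is needed only in the first step or directly after a bad step. Thus the number of used vertices of $V_{i+2}$ never exceeds
\[5+2\left(\frac s4+1\right)\leq s,\]
and Observation~\ref{common} supplies the vertices of every detour. The process therefore continues until $C$ is empty.
\end{proof}

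\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Begin with the path $P_0$ of Lemma~\ref{absorbing}, and apply Lemma~\ref{covering} for $i=1,\dots,t-2$ in turn. Its hypotheses hold each time. The block $V_{i+2}$ is untouched by earlier applications, so it has at most five used vertices. The block $V_{i+1}$ has at most $s$ used vertices, by the previous application or, if $i=1$, by the choice of $P_0$.

We obtain an extension of $P_0$ that contains $V(H)\setminus R$ and has at most $s$ vertices in $V_t$. Let $v_0$ be its start and $v$ its end. By Observation~\ref{common}, we can choose distinct free vertices
\[b\in N(v)\cap N(v_0),\qquad a\in N(v,b),\qquad c\in N(b,v_0)\]
in $V_t$. The edges $vab$ and $bcv_0$ close the path into a loose cycle.

The vertices outside this cycle all lie in $R$. Their number is even, because $n$ and the order of the cycle are both even. Split them into pairs arbitrarily, and insert each pair at its own absorbing edge of $P_0$. These edges are distinct, so the insertions do not interfere with one another, and the result is a loose Hamiltonian cycle.
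\end{proof}

\section{Conclusion}\label{conclusion}

The constant $\frac12$ enters the proof in two ways. It makes any two neighborhoods intersect, which gives the absorbing edges and the connections. It also balances the covering procedure: less than half of a block is left when the path gets stuck, while every neighborhood contains more than half of the next block. Thus the leftover does not grow from one block to the next.

We have not optimized the exponent $\frac9{10}$. The argument does need a surplus over $\frac n2$ to pay for the random partition, so it does not reach the exact bound $\frac n2$ conjectured in~\cite{HM}. It would be interesting to find a comparably short proof of that bound, and to see how far the covering procedure simplifies the results of~\cite{MZ} on $\ell$-cycles in higher uniformities.

\end{document}
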